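\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OS}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathfrak T}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\der}{\partial}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title[Hamiltonians of an arrangement and the Bezoutian]
{Hamiltonians of an Arrangement of Hyperplanes\\ and the Bezoutian of the Master Function}
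\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Varchenko's theorem which identifies the algebra of Hamiltonians of a
weighted arrangement of hyperplanes with the algebra of functions on the critical set of the master
function. The contravariant pairing of two special vectors is a Bezoutian of the critical point
equations, and the theorem for arbitrary isolated critical points follows from the transformation
law for residues. Completeness for unbalanced weights follows from B\'ezout's theorem.
Neither the arrangement nor its weights are deformed.
\end{abstract}

\keywords{Arrangement of hyperplanes; master function; Bezoutian; Gaudin model}
\subjclass[2020]{32S22, 32A27, 82B23}

\maketitle

\section{Introduction}

\subsection{Hamiltonians and critical points}

The Bethe ansatz attaches a common eigenvector of commuting Hamiltonians to each solution of a system
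of equations. In the Gaudin model the solutions are the critical points of a master function $\Phi$.
One would like to recover from $\Phi$ the whole algebra of Hamiltonians, including its Jordan blocks,
together with the bilinear form for which the Hamiltonians are symmetric.

In \cite{V2} Varchenko did this for weighted arrangements of affine hyperplanes, following the case of
the $\mathfrak{gl}_{r+1}$ Gaudin model treated in \cite{MTV}. His theorem says that the local algebras
of the isolated critical points embed in the space of singular vectors. Under the embedding, the residue
form becomes the contravariant form up to sign, and the multiplication operators become the
Hamiltonians. If the weights are unbalanced, the embedding is an isomorphism. We prove these statements
in Theorem~\ref{main}, for all nonzero complex weights and with no assumption on the intersections of the
hyperplanes. That theorem covers \cite[Theorems 9.13--9.17]{V2} and the special cases in
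\cite[Sections 8.4, 8.5]{V2}.

\subsection{Earlier proofs}

The proof in \cite{V2} has several layers. Arrangements with normal crossings come first. Their
Hamiltonians are studied with hypergeometric integrals, and the embedding comes from an argument with
Frobenius algebras. Other arrangements are reached by a degeneration in which the Hamiltonians acquire
poles. The two bilinear forms are compared by a deformation to nondegenerate critical points.
Surjectivity is obtained by showing that both dimensions equal the absolute value of the Euler
characteristic of the complement. That step uses a resolution of singularities, the count of critical
points in \cite{OT,Si}, and the vanishing theorem of \cite{SV,Y}.

A shorter argument for the isomorphism of bilinear spaces in the unbalanced case is in
\cite[Section 2]{V3}, where it is credited to joint work with Tarasov. It deforms the weights to generic
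ones and relies on the same two dimension formulas.

\subsection{Outline of the proof}

We work with one fixed weighted arrangement and make three observations.
\begin{enumerate}
\item[(1)] Let $v(t)$ be the special vector and $S$ the contravariant form. Then
$(-1)^kS(v(t),v(s))$ is the determinant of a matrix $M(t,s)$ with
$\nabla\Phi(t)-\nabla\Phi(s)=M(t,s)(t-s)$. This identifies the two forms, and so gives the embedding.
\item[(2)] The Hamiltonians are sums of operators of rank one. Their action on $v(t)$ is given by
Cramer's rule, whether or not the arrangement has normal crossings.
\item[(3)] The critical points of $\Phi$ and of its restriction to a generic hyperplane together form a
linear section of a projective variety. B\'ezout's theorem and (1), applied to the restriction, give
surjectivity.
\end{enumerate}
The proof quotes three classical results: the basic properties of the Grothendieck residue, B\'ezout's
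theorem, and Brieskorn's theorem that a nonzero logarithmic form is not exact. The last two are needed
only in (3).

Several ingredients have earlier sources. The embedding is the map introduced in \cite{MTV,V2}.
The expansion of $S(v(t),v(s))$ in minors, its value for $t=s$, and the operators of rank one for
generic arrangements are in \cite[Section 4]{V1}. For the moduli space of points on a line, a
determinant like the one in (1) is used in \cite{CHY} to prove orthogonality. The duality between
Bezoutians and residues is due to Scheja and Storch \cite{SS}, see also \cite{BMP}. The variety in (3) is
the reciprocal linear space, whose strata and degree are found in \cite{PS}. The critical point equations
are treated as linear equations on it in \cite{BBT}. The splitting of its degree in (3) parallels the
formula for polar degrees in \cite{DP}, and Lemma~\ref{degree} rests on an idea of \cite{BV}.
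We prove all that we need from these papers.

\subsection{Exposition of the material}

Sections~\ref{sec arr} and~\ref{sec ham} introduce the objects and establish the identity behind~(2).
The theorem is stated in Section~\ref{sec main} and proved there, except for surjectivity, which is the
subject of Section~\ref{sec unb}. In Section~\ref{sec sym} we deduce the equivariant version and the
applications to the Gaudin model.

\section{Arrangements}\label{sec arr}

\subsection{A weighted arrangement}\label{sec setup}

Let $0<k<n$ and $J=\{1,\dots,n\}$. Fix nonzero column vectors $b_j\in\C^k$, $j\in J$, which span $\C^k$.
Fix also $z\in\C^n$ and weights $a_j\in\C^\times$. Put
\[
f_j=z_j+b_j^\top t,\qquad y_j=1/f_j,\qquad \omega_j=df_j/f_j,\qquad t\in\C^k .
\]
The hyperplanes $f_j=0$ need not be distinct. Let $U\subset\C^k$ be their complement and $\OO(U)$ the
algebra of regular functions on $U$. The master function is $\Phi=\sum_ja_j\log f_j$. Its gradient is
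\[
\nabla\Phi=(\Phi_1,\dots,\Phi_k)^\top=\sum_{j\in J}a_jy_jb_j .
\]
Let $\OS^m$ be the complex span of the forms $\omega_{j_1}\wedge\dots\wedge\omega_{j_m}$, with $\OS^0=\C$.
Put $\nu=d\Phi\in\OS^1$.

For a tuple $I$ of elements of $J$, write $a_I=\prod_{j\in I}a_j$ and $y_I=\prod_{j\in I}y_j$.
If $I=(i_1,\dots,i_k)$, put $d_I=\det(b_{i_1},\dots,b_{i_k})$. Then
\[
\omega_I:=\omega_{i_1}\wedge\dots\wedge\omega_{i_k}=d_Iy_I\,dt,\qquad dt=dt_1\wedge\dots\wedge dt_k .
\]

\subsection{Flags, contravariant form and special vectors}

Let $V$ be the vector space with basis $F_I$, where $I$ runs over the increasing $k$-tuples with
$d_I\ne0$. Extend the notation $F_I$ by skew-symmetry, and put $F_I=0$ if $d_I=0$.
The {\it contravariant form} $S$ is the symmetric form on $V$ for which this basis is orthogonal and
$S(F_I,F_I)=a_I$. It is nondegenerate. The {\it special vector} at $t\in U$ is
\[
v(t)=\sum_{I\text{ increasing}}d_I\,y_I(t)\,F_I\in V .
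\]
Sending the dual basis of $V^*$ to the forms $\omega_I$ gives a surjection $V^*\to\OS^k$.
Hence the {\it flag space} $\FF=(\OS^k)^*$ is a subspace of $V$. We have $\eta=\langle\eta,v\rangle\,dt$
for $\eta\in\OS^k$, and $\FF$ is the span of the vectors $v(t)$, $t\in U$. The space of {\it singular
vectors} $\Sing\FF\subset\FF$ is the annihilator of $\nu\wedge\OS^{k-1}$.

In \cite{V2} these subspaces are often replaced by their images under the isomorphism $V\to V^*$
defined by $S$. Thus our $V$, $\FF$, $\Sing\FF$ correspond to $W$, $W(z)$, $\Sing W(z)$ there.

\subsection{Residues}

Let $\varphi=(\varphi_1,\dots,\varphi_m)^\top$ be holomorphic germs at $p\in\C^m$ with an isolated common
zero at $p$. The Grothendieck residue of a germ $h$ is
\[
\Res_p\frac{h}{\varphi}=\frac1{(2\pi i)^m}\int_{|\varphi_1|=\epsilon_1,\dots,|\varphi_m|=\epsilon_m}
\frac{h\,dt_1\wedge\dots\wedge dt_m}{\varphi_1\cdots\varphi_m},
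\]
where the $\epsilon_i$ are small and the cycle is oriented by
$d\arg\varphi_1\wedge\dots\wedge d\arg\varphi_m$. We use two facts, see \cite[Section 5.1]{GH}.
\begin{enumerate}
\item[(R1)] {\it Local duality.} The residue vanishes on the ideal $(\varphi)$, and the pairing
$\Res_p(fg/\varphi)$ is nondegenerate on $\OO_p/(\varphi)$.
\item[(R2)] {\it Transformation law.} If $Q$ is a holomorphic matrix and $\psi=Q\varphi$ also has an
isolated zero at $p$, then $\Res_p(h\det Q/\psi)=\Res_p(h/\varphi)$.
\end{enumerate}

Let $P\subset U$ be a finite set of isolated critical points of $\Phi$. Put
\[
A_p=\OO_p/(\Phi_1,\dots,\Phi_k),\qquad A=\bigoplus_{p\in P}A_p,\qquad
\rho(h)=\sum_{p\in P}\Res_p\frac{h}{\nabla\Phi}.
\]
The {\it residue form} $(f,g)=\rho(fg)$ on $A$ is nondegenerate by (R1). We denote a function on $U$ and
its image in $A$ by the same letter. If $P$ is the whole critical set, then
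$A=\OO(U)/(\Phi_1,\dots,\Phi_k)$.

\subsection{Unbalanced weights}

Put $f_0=1$, $a_0=-\sum_{j\in J}a_j$ and $\bar J=J\cup\{0\}$. The functions $f_j$, $j\in\bar J$, span the
$(k+1)$-dimensional space $\Aff$ of affine functions on $\C^k$. They define an arrangement in $\PP^k$.
For $E\subset\bar J$, let $\Aff_E$ be the span of the $f_j$, $j\in E$.

We label an edge of the projective arrangement by the set of hyperplanes containing it. Thus an
{\it edge} is a nonempty proper subset $E\subset\bar J$ such that $f_j\notin\Aff_E$ for $j\notin E$.
It is {\it dense} if it has no partition into nonempty sets $E',E''$ with
$\Aff_E=\Aff_{E'}\oplus\Aff_{E''}$. The weighted arrangement is {\it unbalanced} if
$\sum_{j\in E}a_j\ne0$ for all dense edges $E$. This holds, for instance, if $a_1,\dots,a_n>0$.

\section{Hamiltonians of good and bad fibers}\label{sec ham}

\subsection{Construction}

Let $\TT$ be the set of $(k+1)$-element subsets $T=\{j_0,\dots,j_k\}\subset J$ such that
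$b_{j_0},\dots,b_{j_k}$ span $\C^k$. Put $\la^T_{j_m}=(-1)^md_{T-j_m}$, and $\la^T_j=0$ for $j\notin T$.
By Cramer's rule $\sum_j\la^T_jb_j=0$, so that
\[
f_T:=\sum_j\la^T_jf_j=\sum_j\la_j^Tz_j
\]
is a constant. Define a vector $\ell_T\in V$ and a symmetric operator $L_T$ on $V$ by
\[
\ell_T=\sum_{m=0}^k(-1)^ma_{j_m}F_{T-j_m},\qquad L_T\,x=\frac{S(\ell_T,x)}{a_T}\,\ell_T .
\]
Reordering $T$ multiplies $\la^T$, $f_T$, $\ell_T$ by one common sign.
Let $\TT_0=\{T\in\TT\mid f_T=0\}$, and let $N\subset V$ be the span of the $\ell_T$, $T\in\TT_0$.
The {\it Hamiltonians} are the operators
\[
K_j=\sum_{T\in\TT-\TT_0}\frac{\la^T_j}{f_T}\,L_T,\qquad j\in J .
\]
If $\xi\in\C^n$ satisfies $\sum_j\xi_j\la^T_j=0$ for all $T\in\TT_0$, then $K_\xi=\sum_j\xi_jK_j$ is
called a {\it naive Hamiltonian}. The fiber over $z$ is {\it good} if $\TT_0$ is empty, that is, if the
arrangement has normal crossings. Then $N=0$ and every $K_j$ is naive. Otherwise the fiber is {\it bad}.

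Let us check that these are the operators of \cite[Sections 5.2, 7.1]{V2}. The support of $\la^T$ is the
unique circuit $C\subset T$ of the vectors $b_j$, and $\la^T$ is the linear relation of that circuit.
The operator $L_T$ sends $F_{T-j_m}$ to $(-1)^m\ell_T$ if $j_m\in C$, and it kills the other basis
vectors. Hence the operator $L_C$ of \cite{V2} is $\sum_{T\supset C}L_T$. So $K_j$ is the operator
$K_j(z)$ of \cite{V2} for a good fiber, and is its regular part $K^1_j(z)$ for a bad one.
The image of $L_C$ is spanned by the $\ell_T$ with $T\supset C$. Since $L_C$ is symmetric, the common
kernel of the operators $L_C$ in the polar part is $N^\perp$.

\subsection{Key identity}

\begin{lem}\label{key}
\quad
\begin{enumerate}
\item[(i)] $S(\ell_T,v)=a_Tf_Ty_T$ for $T\in\TT$. In particular, $\FF\subset N^\perp$.
\item[(ii)] For $j\in J$, the following congruence holds in $\OO(U)\otimes V$ modulo
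$\Phi_1,\dots,\Phi_k$:
\begin{equation}\label{key id}
a_jy_j\,v\ \equiv\ K_jv+\sum_{T\in\TT_0}\la^T_j\,y_T\,\ell_T .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $S(\ell_T,v)=a_T\sum_{j\in T}\la^T_jy_{T-j}=a_Ty_T\sum_j\la^T_jf_j$, which is (i).

By (i), $L_Tv=f_Ty_T\ell_T$. So the right-hand side of \eqref{key id} equals
$\sum_{T\in\TT}\la^T_jy_T\ell_T$. A basis vector $F_I$ occurs in $\ell_T$ only for $T=(l,I)$ with
$l\notin I$, and then with coefficient $a_l$. Therefore we must show that
\[
a_jy_jd_I\ \equiv\ \sum_{l\notin I}\la^{(l,I)}_ja_ly_l .
\]
If $j\notin I$, only $l=j$ contributes, and the two sides are equal. If $j\in I$, then
$\la_j^{(l,I)}=-d_{I[l]}$, where $I[l]$ is $I$ with $j$ replaced by $l$. The difference of the two sides
is then $\sum_{l\in J}a_ly_ld_{I[l]}$. This is the determinant $d_I$ with the column $b_j$ replaced by
$\nabla\Phi$, so it is a linear combination of $\Phi_1,\dots,\Phi_k$.
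\end{proof}

\section{Geometric interpretation of the algebra of Hamiltonians}\label{sec main}

\subsection{Main theorem}

Applying $\rho$ to each coordinate, define a linear map
\[
\al:\ A\to V,\qquad h\mapsto\rho(hv).
\]
Put $Y=\al(A)$ and $Y_p=\al(A_p)$. Let $\tilde Y$ be any subspace on which $S$ is nondegenerate and such
that $Y\subset\tilde Y\subset N^\perp$. Let $\pr:V\to\tilde Y$ be the orthogonal projection.
Part (i) below shows that $\tilde Y=Y$ is a possible choice.

\begin{thm}[\cite{V2}]\label{main}
Let $z\in\C^n$ and $a\in(\C^\times)^n$ be arbitrary.
\begin{enumerate}
\item[(i)] The map $\al$ is injective, $Y\subset\Sing\FF\subset N^\perp$, and
\begin{equation}\label{isom}
S(\al(f),\al(g))=(-1)^k(f,g),\qquad f,g\in A .
\end{equation}
In particular, $S$ is nondegenerate on $Y$, and $Y$ is the orthogonal direct sum of the $Y_p$.

\item[(ii)] For all $h\in A$, $j\in J$ and all naive Hamiltonians $K_\xi$, we have
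\[
\pr K_j\,\al(h)=\al(a_jy_jh),\qquad K_\xi\,\al(h)=\al\Big(\sum_j\xi_ja_jy_jh\Big).
\]
So the operators $\pr K_j$ preserve $Y$ and every $Y_p$, and their restrictions to $Y$ do not depend on
$\tilde Y$.

\item[(iii)] Let $B\subset\End(Y)$ be the unital algebra generated by these restrictions. The assignment
$a_j/f_j\mapsto\pr K_j|_Y$ extends uniquely to an algebra isomorphism $A\to B$, and $\al$ identifies the
regular representation of $A$ with the $B$-module $Y$. The algebra $B$ is a maximal commutative
subalgebra of $\End(Y)$. It consists of symmetric operators and contains the naive Hamiltonians.

\item[(iv)] For $p\in P$, the vector $v(p)$ is nonzero. Up to a scalar, it is the only common
eigenvector of the operators $\pr K_j$ in $Y_p$. The eigenvalues are $a_j/f_j(p)$.

\item[(v)] If the arrangement is unbalanced, then $\Phi$ has finitely many critical points. If $P$
consists of all of them, then $Y=\Sing\FF$. Thus $S$ is nondegenerate on $\Sing\FF$, and the algebra of
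Hamiltonians on $\Sing\FF$ is isomorphic to $\OO(U)/(\Phi_1,\dots,\Phi_k)$.
\end{enumerate}
\end{thm}

\subsection{Proof of part (i)}

For $t,s\in U$, consider the $k\times k$ matrix
\[
M(t,s)=-\sum_{j\in J}a_j\,y_j(t)\,y_j(s)\,b_jb_j^\top .
\]
Since $y_j(t)-y_j(s)=-y_j(t)y_j(s)\,b_j^\top(t-s)$, we have
\begin{equation}\label{bez}
\nabla\Phi(t)=M(t,s)(t-s)+\nabla\Phi(s).
\end{equation}
By the Cauchy--Binet formula,
\[
\det M(t,s)=(-1)^k\sum_Ia_Id_I^2\,y_I(t)y_I(s)=(-1)^kS(v(t),v(s)).
\]
Hence, by Fubini's theorem,
\[
(-1)^kS(\al(f),\al(g))=\sum_{p,q\in P}\Res_{(p,q)}
\frac{f(t)\,g(s)\det M(t,s)}{(\nabla\Phi(t),\nabla\Phi(s))},
\]
where the residues are taken in the $2k$ variables $(t,s)$.

By \eqref{bez} and Cramer's rule, each function $(t_i-s_i)\det M$ lies in the ideal generated by the
entries of $\nabla\Phi(t)$ and $\nabla\Phi(s)$. If $p\ne q$, some $t_i-s_i$ is invertible at $(p,q)$, so
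the term $(p,q)$ vanishes.

Let $p=q$. By \eqref{bez}, the matrix $\left(\begin{smallmatrix}M&1\\0&1\end{smallmatrix}\right)$
transforms the system $(t-s,\nabla\Phi(s))$ into the system $(\nabla\Phi(t),\nabla\Phi(s))$.
By (R2) and Cauchy's formula, the term $(p,p)$ equals
\[
\Res_{(p,p)}\frac{f(t)\,g(s)}{(t-s,\nabla\Phi(s))}=\Res_p\frac{fg}{\nabla\Phi}.
\]
This proves \eqref{isom}. The residue form is nondegenerate, so $\al$ is injective.

The function $v$ takes values in $\FF$, hence $Y\subset\FF$. For $\eta\in\OS^{k-1}$, the function
$\langle\nu\wedge\eta,v\rangle$ lies in the ideal $(\Phi_1,\dots,\Phi_k)$. Hence $Y\subset\Sing\FF$.
Finally, $\FF\subset N^\perp$ by Lemma~\ref{key}. \qed

\begin{cor}\label{span}
The map $\OS^k\to A$, $h\,dt\mapsto h$, is surjective.
\end{cor}

\begin{proof}
An element of $A$ orthogonal to all the functions $d_Iy_I$ lies in $\ker\al=0$.
\end{proof}

\begin{cor}\label{rank}
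The sum $\dim A$ of the Milnor numbers is at most the rank of $S|_{\Sing\FF}$. In the case of equality,
$\Sing\FF$ is the direct sum of $Y$ and the kernel of $S|_{\Sing\FF}$.
\end{cor}

\begin{proof}
By part (i), $\Sing\FF$ is the direct sum of $Y$ and its orthogonal complement in $\Sing\FF$.
\end{proof}

\begin{rem}
In \cite[Theorem 9.16]{V2} the case of equality is stated without the kernel, and should be read modulo
it. Indeed, for $f_1=t$, $f_2=t-1$, $a_1=-a_2$ there are no critical points, while $\Sing\FF$ is an
isotropic line.
\end{rem}

\subsection{Proof of parts (ii)--(iv)}

Multiply \eqref{key id} by $h$ and apply $\rho$. This gives
\[
\al(a_jy_jh)=K_j\,\al(h)+\sum_{T\in\TT_0}\la^T_j\,\rho(hy_T)\,\ell_T .
\]
The last sum lies in $N$, so it is killed by $\pr$. It also cancels in the linear combination defining a
naive Hamiltonian. This proves (ii).

The inverse of an invertible element of a finite-dimensional algebra is a polynomial in that element.
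So the unital subalgebra of $A$ generated by the $a_jy_j$ contains the $f_j$. Then it contains
$t_1,\dots,t_k$ and equals $A$. By (ii), $\al$ therefore identifies $B$ with the algebra of all
multiplication operators on $A$. These operators are symmetric for the residue form. An operator $D$
which commutes with all of them is multiplication by $D(1)$. This proves (iii).

By (R1) there is a unique $e_p\in A_p$ with $(e_p,h)=h(p)$ for all $h\in A_p$. It is nonzero, and
$\al(e_p)=v(p)$. Hence $v(p)\ne0$. Since $(he_p,g)=h(p)g(p)$ for all $g$, we have $he_p=h(p)e_p$.
Conversely, let $e\in A_p$ be a common eigenvector of the multiplication operators. Then $he=h(p)e$,
because $h-h(p)$ is nilpotent. So $(e,h)=\rho(e)h(p)$, and $e=\rho(e)e_p$. This proves (iv). \qed

\section{Unbalanced arrangements}\label{sec unb}

\subsection{Reciprocal linear space}

The map $s\mapsto[1:y_1(s):\dots:y_n(s)]$ identifies $U$ with a closed subvariety of the torus of
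$\PP^n$, because it is an affine embedding followed by the inversion of coordinates. Let $X\subset\PP^n$
be the closure of $U$. Then $\dim X=k$ and $\dim(X-U)<k$, and every point of $X-U$ has a zero coordinate.

Define a linear map $\Theta:\C^{n+1}\to\Aff$ by $\Theta(c)=\sum_{j\in\bar J}a_jc_jf_j$. Since
$\sum_{j\in\bar J}a_j=0$, its value at $s\in U$ is the affine function
\begin{equation}\label{theta}
\Theta(1,y_1(s),\dots,y_n(s))=\sum_{j\in\bar J}a_j\frac{f_j(t)-f_j(s)}{f_j(s)}
=\sum_{i=1}^k\Phi_i(s)\,(t_i-s_i).
\end{equation}

\begin{lem}\label{boundary}
If the arrangement is unbalanced, then $\Theta(c)\ne0$ for all $[c]\in X-U$.
\end{lem}

\begin{proof}
Let $E=\{j\mid c_j\ne0\}$. Choose $s_m\in U$ and $\tau_m\in\C^\times$ such that
$1/(\tau_mf_j(s_m))\to c_j$ for all $j\in\bar J$. On $\Aff_E$ the linear functionals
$f\mapsto\tau_mf(s_m)$ converge to a functional $\phi$ with $\phi(f_j)=1/c_j$ for $j\in E$. Their values
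on $f_j$, $j\notin E$, tend to infinity. Hence $E$ is an edge.

Partition $E$ into the largest possible number of nonempty sets $E_1,\dots,E_r$ with
$\Aff_E=\bigoplus_i\Aff_{E_i}$. Each $E_i$ is a dense edge. If $\Theta(c)=0$, then
$\sum_{j\in E_1}a_jc_jf_j=0$. Applying $\phi$ we get $\sum_{j\in E_1}a_j=0$, a contradiction.
\end{proof}

\subsection{Degree of $X$}

We use Brieskorn's theorem \cite{Br}: for any arrangement, the $\C$-algebra generated by the
logarithmic differentials of the equations of the hyperplanes embeds in the de Rham cohomology of the
complement.

\begin{lem}\label{degree}
We have $\deg X\ge\dim\OS^k$.
\end{lem}

\begin{proof}
Put $\tilde f_0=t_0$ and $\tilde f_j=z_jt_0+b_j^\top t$. The homogeneous coordinate ring
$R=\bigoplus_mR_m$ of $X$ is the ring of rational functions on $\C^{k+1}$ generated by the $1/\tilde f_j$,
$j\in\bar J$. The derivatives $\der/\der t_0,\dots,\der/\der t_k$ send $R_m$ to $R_{m+1}$. Let
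$\tilde\OS\subset R_{k+1}$ be the span of the functions $d_I/(\tilde f_0\prod_{j\in I}\tilde f_j)$.
Setting $t_0=1$ identifies $\tilde\OS$ with $\OS^k$. For $h\in\tilde\OS$, the form $h\,dt_0\wedge dt$ is
a linear combination of products of the forms $d\tilde f_j/\tilde f_j$.

Suppose that $\sum_{|\beta|=m}\der^\beta h_\beta=0$, where $h_\beta\in\tilde\OS$ and $\beta$ runs over
multi-indices in $t_0,\dots,t_k$. Multiply by $t^\gamma dt_0\wedge dt$ with $|\gamma|=m$ and integrate by
parts. We find that $\gamma!\,h_\gamma\,dt_0\wedge dt$ is exact on the complement of the hyperplanes
$\tilde f_j=0$. By Brieskorn's theorem $h_\gamma=0$. Therefore
\[
\dim R_{m+k+1}\ \ge\ \binom{m+k}{k}\dim\OS^k\qquad\text{for all }m\ge0 .
\]
The left-hand side is asymptotic to $m^k\deg X/k!$ as $m\to\infty$.
\end{proof}

\subsection{Proof of part (v) of Theorem \ref{main}}

By Lemma~\ref{boundary} and \eqref{theta}, the zero set of $\Theta$ on $X$ is the critical set of $\Phi$.
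It is projective and lies in the affine variety $U$, so it is finite. Let $P$ be this set. By part (i),
it remains to prove that $\dim\Sing\FF\le\dim A$.

By Lemma~\ref{boundary}, $\Theta$ defines a morphism $X-U\to\PP(\Aff)=\PP^k$. Its image has dimension
less than $k$. Hence a generic nonconstant function $u\in\Aff$ has the following properties:
\begin{enumerate}
\item[(a)] $[u]$ is not in that image;
\item[(b)] the hyperplane $H=\{u=0\}$ contains no critical point of $\Phi$;
\item[(c)] if $k>1$, then $H$ is not parallel to any hyperplane of the arrangement.
\end{enumerate}
An affine change of coordinates does not affect the algebra $A$ or the spaces of forms, so we may assume
that $u=t_k$.

The condition $\Theta(c)\in\C t_k$ consists of $k$ linear equations in $c$. By (a), they have no
solutions on $X-U$. So their solutions on $X$ form a finite subset of the smooth affine variety $U$.
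By \eqref{theta}, on $U$ these equations generate the ideal $(\Phi_1,\dots,\Phi_{k-1},t_k\Phi_k)$.
By (b), the functions $t_k$ and $\Phi_k$ generate the unit ideal modulo $\Phi_1,\dots,\Phi_{k-1}$.
Now B\'ezout's theorem and the Chinese remainder theorem give
\begin{equation}\label{split}
\deg X=\dim\OO(U)/(\Phi_1,\dots,\Phi_{k-1},t_k\Phi_k)=\dim A+\dim A',
\end{equation}
where $A'=\OO(U)/(\Phi_1,\dots,\Phi_{k-1},t_k)$ is the algebra of functions on the critical set
of $\Phi|_H$.

For $\eta\in\OS^{k-1}$, let $r(\eta)\in A'$ be the class of the coefficient of
$dt_1\wedge\dots\wedge dt_{k-1}$ in $\eta$. The map $r:\OS^{k-1}\to A'$ is surjective. For $k>1$ this is
Corollary~\ref{span} for the arrangement cut out on $H$, which is of the type described in
Section~\ref{sec setup} by (c). For $k=1$ the algebra $A'$ is spanned by $1$.

If $\nu\wedge\eta=0$, then $\Phi_k\,r(\eta)=0$ in $A'$. But $\Phi_k$ is invertible in $A'$ by (b), so
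$r(\eta)=0$. Thus $r$ factors through $\nu\wedge\OS^{k-1}$, and $\dim(\nu\wedge\OS^{k-1})\ge\dim A'$.
Together with Lemma~\ref{degree} and \eqref{split}, this gives
\[
\dim\Sing\FF=\dim\OS^k-\dim(\nu\wedge\OS^{k-1})\ \le\ \deg X-\dim A'=\dim A .
\]
Theorem~\ref{main} is proved. \qed

\section{Arrangements with symmetries and the Gaudin model}\label{sec sym}

\subsection{Skew-symmetric part}

Let $G$ be a group of permutations of the coordinates $t_1,\dots,t_k$. It acts on functions by
$\si h=h\circ\si^{-1}$. Assume that $G$ also acts on $J$, with $\si f_j=\pm f_{\si(j)}$ and
$a_{\si(j)}=a_j$. Then $G$ acts on $V$ by $\si F_I=F_{\si(I)}$. For a $G$-invariant subspace $Z\subset V$,
put $Z^-=\{x\in Z\mid\si x=\sgn(\si)x\text{ for all }\si\in G\}$. Assume that $P$ is $G$-invariant.

Let $B^-$ be the algebra formed by the operators $Q(\pr K_1,\dots,\pr K_n)|_{Y^-}$, where $Q$ runs over
the polynomials for which the function $Q(a_1y_1,\dots,a_ny_n)$ is $G$-invariant.

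\begin{cor}[{\cite[Section 10]{V2}}]\label{sym}
The map $\al$ restricts to an isomorphism $A^G\to Y^-$. It identifies $B^-$ with the algebra of
multiplication operators on $A^G$. Hence $B^-$ is a maximal commutative subalgebra of $\End(Y^-)$ and
consists of symmetric operators.

If $G$ acts freely on $P$ and $p_1,\dots,p_d$ represent the orbits, then $A^G\cong\bigoplus_iA_{p_i}$,
and $S|_{Y^-}$ corresponds to $(-1)^k|G|$ times the residue form of $\bigoplus_iA_{p_i}$.
If the arrangement is unbalanced and $P$ is the whole critical set, then $Y^-=(\Sing\FF)^-$.
\end{cor}

\begin{proof}
The element $v\,dt=\sum_I\omega_I\otimes F_I$ is $G$-invariant, so $v(\si t)=\sgn(\si)\,\si v(t)$.
The functional $\rho$ is $G$-invariant, because $\si$ permutes the $t_i$ and the $\Phi_i$ in the same way.
Hence $\al(\si h)=\sgn(\si)\,\si\al(h)$, and $\al(A^G)=Y^-$. The $G$-invariant algebra
$\C[y_1,\dots,y_n]\subset\OO(U)$ maps onto $A$. By averaging, its invariants map onto $A^G$.
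For a free action, the isomorphism $\bigoplus_iA_{p_i}\to A^G$ is $h\mapsto\sum_\si\si h$, and it
multiplies the residue form by $|G|$. All statements now follow from Theorem~\ref{main}.
\end{proof}

\subsection{Bethe vectors}

Consider the Gaudin model of a simple Lie algebra with simple roots $\al_1,\dots,\al_r$, on a tensor
product $V_{\boldsymbol\Lambda}$ of irreducible modules with highest weights $\Lambda_b$. Fix a weight
$\sum_b\Lambda_b-\sum_ik_i\al_i$. The master function of the model is that of a discriminantal
arrangement in $\C^k$, $k=\sum_ik_i$, see \cite[Section 11.2]{V2}. The group
$G=S_{k_1}\times\dots\times S_{k_r}$ acts on this arrangement as above, and acts freely on $U$.
Let $w:U\to V_{\boldsymbol\Lambda}$ be the weight function. Its values at critical points are the Bethe
vectors.

As in \cite[Section 11.4]{V2}, we pass to representations by the following result of \cite{SV}.
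There is a linear map $\gamma:\FF^-\to V_{\boldsymbol\Lambda}$ which sends $\sum_\si v(\si t)$ to $w(t)$
for all $t\in U$, and which pulls the tensor Shapovalov form back to a nonzero multiple of $S$.

\begin{cor}[\cite{V2}]
The Bethe vector $w(p)$ of every isolated critical point $p$ is nonzero.
\end{cor}

\begin{proof}
Let $P$ be the orbit of $p$. The vector $\sum_\si v(\si p)=\al\big(\sum_\si e_{\si p}\big)$ is a nonzero
element of $Y^-$. The form $S$ is nondegenerate on $Y^-$, so $\gamma$ is injective on $Y^-$.
\end{proof}

\begin{rem}
For $h\in A_p$, the map $\gamma$ sends $\al\big(\sum_\si\si h\big)$ to $\Res_p(hw/\nabla\Phi)$.
For $\mathfrak{gl}_{r+1}$ and polynomial representations, it is proved in \cite{MTV} that the Bethe
algebra acts on these residues by multiplying $h$ by elements of $A_p$, and that all elements of $A_p$
arise in this way. By Corollary~\ref{sym}, $\gamma$ therefore identifies $B^-$ with the Bethe algebra of
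$\gamma(Y^-)$, as stated in \cite[Section 11.6]{V2}.
\end{rem}

\end{document}
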